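\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\aaa}{{\overline{a}}}
\newcommand{\bb}{{\overline{b}}}
\newcommand{\mm}{{\overline{m}}}
\newcommand{\zz}{{\overline{z}}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\GH}{\mathcal{GH}}
\newcommand{\HL}{\mathcal{HL}}
\newcommand{\SV}{\mathcal{SV}}
\newcommand{\FLT}{\mathrm{FLT}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\intsv}{\int_{\mathrm{sv}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
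\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Generalized single-valued hyperlogarithms from monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Schnetz's structure theorem for generalized single-valued hyperlogarithms (GSVHs).
A hyperlogarithmic primitive of a single-valued function continues across the curves on which its bilinear denominators vanish,
and its monodromy is removed by subtracting one ordinary hyperlogarithm in $\zz$. The commutative hexagon follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}
Hyperlogarithms are multivalued, but suitable combinations with their complex conjugates are not. The first instances are $\log(z\zz)$ and the Bloch-Wigner dilogarithm
$$
D(z)=\mathrm{Im}\,\Li_2(z)+\arg(1-z)\log|z|.
$$
F. Brown constructed such single-valued versions for all iterated integrals of forms $\dd z/(z-a)$ with constant $a$ \cite{Br1,Br2}.

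Feynman integrals also require the forms
\begin{equation}\label{bilin}
\frac{\dd z}{az\zz+bz+c\zz+d},
\end{equation}
see \cite{BS,CD,numfunct}. The denominator may vanish on a line or a circle while the integrand stays regular there, as it does for
$$
\frac{D(z)}{z-\zz}\qquad\text{and}\qquad\frac{\log(z\zz)}{z-1/\zz}.
$$
The single-valued functions which are built from iterated integrals of the forms (\ref{bilin}) are the generalized single-valued hyperlogarithms (GSVHs) of O. Schnetz \cite{GSVH}.
His structure theorem says, above all, that they have primitives of the same kind. The purpose of this article is to give a simpler proof of that theorem.

We use the notation of \cite{GSVH} and recall all definitions below. Throughout, $\FF$ is a subfield of $\CC$ which is closed under square roots and complex conjugation.
Section \ref{secthyp} contains two lemmas on ordinary hyperlogarithms. Section \ref{sectgh} treats the multivalued spaces $\GH_\Sigma^\CC$ (constant coefficients) and
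$\GH_\Sigma$ (rational coefficients), whose letters lie in a finite set $\Sigma\subset\FLT_\FF$ of fractional linear transformations of $\zz$.
Section \ref{sectsv} introduces the algebra $\SV_{\Sigma_0}$ of single-valued functions with singularities in a finite set $\Sigma_0$ and at infinity.
In Section \ref{sectgsvh} we pass to the single-valued elements $\sG_\Sigma^\CC\subset\GH_\Sigma^\CC$ and $\sG_\Sigma\subset\GH_\Sigma$, with unions $\sG_\FF^\CC$ and $\sG_\FF$ over all $\Sigma$.
The space $\partial_z\sG_\FF^\CC$ consists of the GSVHs whose coefficients are simple poles $1/(z-\beta(\zz))$; that these functions are derivatives is part of the theorem.
The maps $\pi_{\partial_z}$ and $\pi_{\partial_\zz}$ in Figure \ref{fig} subtract residues and anti-residues.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[>=stealth,xscale=1.9,yscale=1.15]
\node (t) at (0,3) {$\sG_\FF^\CC$};
\node (l2) at (-1,2.1) {$\partial_z\sG_\FF^\CC$};
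\node (l1) at (-1,0.9) {$\partial_z\sG_\FF^\CC$};
\node (r2) at (1,2.1) {$\partial_\zz\sG_\FF^\CC$};
\node (r1) at (1,0.9) {$\partial_\zz\sG_\FF^\CC$};
\node (b) at (0,0) {$\partial_\zz\partial_z\sG_\FF^\CC$};
\draw[->] (l1) -- node[left] {$\pi_{\partial_z}$} (l2);
\draw[->] (l2) -- node[above left] {$\intsv\dd z$} (t);
\draw[->] (l1) -- node[below left] {$\partial_\zz$} (b);
\draw[->] (b) -- node[below right] {$\intsv\dd z$} (r1);
\draw[->] (r1) -- node[right] {$\pi_{\partial_\zz}$} (r2);
\draw[->] (r2) -- node[above right] {$\intsv\dd\zz$} (t);
\end{tikzpicture}
\end{center}
\caption{Schnetz's hexagon.}
\label{fig}
\end{figure}

\begin{thm}[Schnetz {\cite[Theorem 1 and Section 6.4]{GSVH}}]\label{mainthm}
Let $\Sigma\subset\FLT_\FF$ and $\Sigma_0\subset\FF$ be finite.
\begin{enumerate}
\item The two routes from the lower left corner to the top of Figure \ref{fig} agree.
\item Complex conjugation and the transformations in $\FLT_\FF$ preserve $\sG_\FF$ and $\sG_\FF^\CC$.
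\item Every function in $\sG_\FF$ has primitives in $\sG_\FF$ with respect to $z$ and with respect to $\zz$. The following sequences and their complex conjugates are exact:
\begin{gather}
0\longrightarrow\CC\longrightarrow\sG_\FF^\CC\cap\SV_{\Sigma_0}\stackrel{\partial_z}{\longrightarrow}\partial_z\sG_\FF^\CC\cap\SV_{\Sigma_0}\longrightarrow0,\label{seq1}\\
0\longrightarrow\CC[\zz,((\zz-\aaa)^{-1})_{a\in\Sigma_0}]\longrightarrow\sG_\FF\cap\SV_{\Sigma_0}\stackrel{\partial_z}{\longrightarrow}\sG_\FF\cap\SV_{\Sigma_0}\longrightarrow0.\label{seq2}
\end{gather}
\item $\sG_\Sigma^\CC=\GH_\Sigma^\CC\cap\SV_{\Sigma\cap\CC}$ and $\sG_\Sigma=\GH_\Sigma\cap\SV_{\Sigma\cap\CC}$. The local expansions of functions in $\sG_\Sigma^\CC$ are pole-free.
\end{enumerate}
\end{thm}

The only earlier proof that we know is the one in \cite{GSVH}; see \cite{examples} for a recent account of the theory. It builds primitives by induction on the weight, going around the hexagon.
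For the induction to work, the individual terms of certain single-valued sums must be single-valued. This is the main difficulty in \cite{GSVH}. It is overcome by decomposing functions into
regular and singular parts, where uniqueness requires an analysis of expansion coefficients with Vandermonde systems \cite[Sections 4.5 and 6.1]{GSVH}.

We never need single-valuedness of individual terms. We take any multivalued primitive $H$ of a single-valued function $f$ and treat $z$ and $\zz$ as independent variables.
Since $f$ is regular on the curves where the denominators vanish, a singularity of $H$ on such a curve could only come from a function of $\zz$ alone.
Moving $z$ off the curve with $\zz$ fixed shows that there is none. So $H$ continues along all paths which avoid finitely many points.
Its monodromies are ordinary hyperlogarithms in $\zz$, and one further hyperlogarithm in $\zz$ cancels all of them. This argument (Theorem \ref{intthm}) covers constant and rational
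coefficients at once. It does not even use the linear independence of hyperlogarithms.

Several ingredients are known. Cancelling monodromy with anti-holomorphic hyperlogarithms is Brown's idea \cite{Br1,Br2}.
The method closest to ours is that of Banks, Panzer, and Pym \cite{BPP}, who obtain single-valued primitives from a vanishing theorem for the cohomology of sheaves of polylogarithms.
Lemma \ref{monolem} is an elementary statement of this type, and an infinitesimal version of it is in \cite[Section 3.5]{GSVH}.
The domains in \cite{BPP} avoid the singular locus of the iterated integrals, whereas ours crosses it; the continuation across this locus is the step that we add.
Section \ref{sectgh} uses standard techniques for iterated integrals \cite{Br3,Br4,Chen}. The comparison with a termwise primitive and the residue identity (\ref{resid}) are taken from \cite{GSVH}.
No result of \cite{GSVH} is assumed.

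The long form of the theorem in \cite[Section 6.4]{GSVH} lists some further algebraic properties of $\sG_\Sigma$. We prove these in Proposition \ref{algprop}, with one exception.
The assertion that $\sG_\Sigma$ is a free module, which is not part of \cite[Theorem 1]{GSVH}, fails in general (Example \ref{freeex}).

\section{Hyperlogarithms}\label{secthyp}
We call the variable $y$, because it will later stand for $\zz$. Let $S\subset\CC$ be finite, let $S^\ast$ be the set of words in $S$, and let $e$ be the empty word.
For a base point $y_\ast\notin S$ define germs
$$
J_e=1,\qquad J_{wb}(y)=\int_{y_\ast}^yJ_w(t)\frac{\dd t}{t-b},\qquad w\in S^\ast,\ b\in S.
$$
Their span over $\CC$ is $\HL_S^\CC$, and their span over $\sO_S=\CC[y,((y-b)^{-1})_{b\in S}]$ is $\HL_S$. In statements which hold both with and without the superscript $\CC$ we write a superscript $\bullet$.

The words of length $|w|\leq n$ span the germs of weight $\leq n$ in $\HL_S^\CC$. For $n\geq1$, a germ $g$ has weight $\leq n$ if and only if
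\begin{equation}\label{rec1}
\dd g=\sum_{b\in S}g_b\,\frac{\dd y}{y-b}\qquad\text{with all $g_b$ of weight $\leq n-1$}.
\end{equation}
This condition does not mention $y_\ast$. By induction on $n$, the germs in $\HL_S^\bullet$ continue along all paths in $\CC\setminus S$ and remain in $\HL_S^\bullet$.

\subsection{Series expansions}
At $b\in\PP^1=\CC\cup\{\infty\}$ we use the coordinate $v=y-b$, or $v=1/y$ if $b=\infty$. A \emph{log-Laurent series} is a finite sum
$\sum_\ell k_\ell(v)\log^\ell v$ with coefficients $k_\ell$ which are meromorphic at $v=0$. It is \emph{pole-free} if they are holomorphic.
Such series can be integrated term by term. Indeed, for $\lambda=\log v+c$ with constant $c$,
\begin{equation}\label{termwise}
\int\lambda^\ell\,\frac{\dd v}{v}=\frac{\lambda^{\ell+1}}{\ell+1},\qquad
\int v^m\lambda^\ell\,\frac{\dd v}{v}=v^m\sum_{j=0}^\ell\frac{(-1)^j\ell!}{(\ell-j)!\,m^{j+1}}\lambda^{\ell-j}\quad(m\neq0),
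\end{equation}
and convergence is preserved because the coefficients are bounded in $m$.

\begin{lem}\label{explem}\mbox{}
\begin{enumerate}
\item A log-Laurent series without monodromy has $k_\ell=0$ for $\ell\geq1$. In particular, every log-Laurent series determines its coefficients.
\item Near any point of $\PP^1$, each branch of $g\in\HL_S$ is a log-Laurent series. The series is pole-free if $g\in\HL_S^\CC$.
\end{enumerate}
\end{lem}
\begin{proof}
After $n$ turns around $v=0$ the series has the value $\sum_\ell k_\ell(v)(\log v+2\pi\ii n)^\ell$. This polynomial in $n$ is constant only if $k_\ell(v)=0$ for all $\ell\geq1$.
For uniqueness, apply this to the difference of two representations.

The forms $\dd y/(y-b)$ have at most simple poles on $\PP^1$. Hence (2) follows for $\HL_S^\CC$ from (\ref{rec1}) and (\ref{termwise}) by induction on the weight.
Multiplication with $\sO_S$ gives the general case.
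\end{proof}

\subsection{Monodromy}
Choose generators $\gamma_b$, $b\in S$, of $\pi_1(\CC\setminus S,y_\ast)$ such that $\gamma_b$ has winding number $\delta_{b,c}$ around $c\in S$. Let $\sM_b$ denote continuation along $\gamma_b$.

\begin{lem}\label{monolem}
For any germs $p_b\in\HL_S^\bullet$, $b\in S$, there is a germ $g\in\HL_S^\bullet$ with $\sM_bg-g=p_b$ for all $b\in S$.
\end{lem}
\begin{proof}
Put $I_b(x)=(\sM_bJ_x)(y_\ast)$. Chen's formula $\sM_bJ_w=\sum_{w=xx'}I_b(x)J_{x'}$ holds by induction on $|w|$, since both sides have the same derivative and the same value at $y_\ast$.
We have $I_b(e)=1$ and $I_b(c)=2\pi\ii\,\delta_{b,c}$, so
$$
\sM_bJ_{cw}-J_{cw}=2\pi\ii\,\delta_{b,c}\,J_w+(\text{terms of weight}<|w|).
$$
By induction on $|w|$, the image of $g\mapsto(\sM_bg-g)_{b\in S}$ therefore contains the tuple with $J_w$ in position $c$ and zeros elsewhere.
This settles the case $\HL_S^\CC$. The case $\HL_S$ follows because the $\sM_b$ are $\sO_S$-linear.
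\end{proof}

\section{Generalized hyperlogarithms}\label{sectgh}
A real-analytic germ at $a\in\CC$ is the restriction to the \emph{diagonal} $y=\zz$ of a unique holomorphic germ in $(z,y)$ at $(a,\aaa)$. We identify the two germs, so that $\partial_\zz=\partial_y$.
A point of $\CC^2$ is called generic if it avoids finitely many given algebraic curves. Generic points are dense in the diagonal. Note also that $\FF$ is dense in $\CC$, as it contains $\ii$.

\subsection{Definition of generalized hyperlogarithms}
Let $\FLT_\FF$ be the set of functions $\beta(y)=(ay+b)/(cy+d)$ with $a,b,c,d\in\FF$, constants included. We call them letters.
The difference of two letters has a numerator of degree at most two. Since $\FF$ is closed under square roots,
\begin{equation}\label{factor}
\text{for letters $\alpha\neq\beta$, all zeros and poles of $\alpha-\beta$ lie in $\FF\cup\{\infty\}$.}
\end{equation}
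For words $w$ in these letters, and for generic $y$, define $L_w(z)$ by
\begin{equation}\label{Ldef}
L_e=1,\qquad\partial_zL_{w\beta}(z)=\frac{L_w(z)}{z-\beta(y)},
\end{equation}
and by the condition that $L_{w\beta}$ has regularized value zero at $z=0$. This value is the constant term of the log-Laurent series in $z$.
The function $L_w(z)$ depends holomorphically on $y$ through its letters. For words $x\in S^\ast$ with constant letters, the functions $L_x(y)$ span $\HL_S^\CC$, by (\ref{rec1}).

\begin{defn}\label{GHdef}
Let $\Sigma\subset\FLT_\FF$ be finite. The space $\GH_\Sigma^\CC$ is the $\CC$-span of the products
\begin{equation}\label{products}
L_x(y)L_w(z),\qquad x\in(\overline{\Sigma\cap\FF})^\ast,\quad w\in\Sigma^\ast.
\end{equation}
The space $\GH_\Sigma$ is their span over
$$
\sO_\Sigma(z,y)=\CC\big[z,y,((z-\beta(y))^{-1})_{\beta\in\Sigma},((y-\bb)^{-1})_{b\in\Sigma\cap\FF}\big],
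$$
and $\partial_z\GH_\Sigma^\CC=\sum_{\beta\in\Sigma}(z-\beta(y))^{-1}\GH_\Sigma^\CC$. A subscript $\FF$ in place of $\Sigma$ denotes the union over all $\Sigma$.
\end{defn}

The products (\ref{products}) are germs at a generic point, specified by paths of integration from $0$. An analytic function on a connected domain belongs to one of these spaces if its germ does.
For a given $\Sigma$ the point and the paths are fixed, and our results hold for every choice. In the unions we admit all choices; by Proposition \ref{Iprop} below, the choice makes no difference there.

\subsection{Iterated integrals in two variables}
We now give a description which is symmetric in $z$ and $y$. Let $\sP$ be a finite set of non-zero polynomials $P=azy+bz+cy+d$ over $\FF$, and let $Z\subset\CC^2$ be the union of their zero sets.
In analogy with (\ref{rec1}), a germ $h$ at a point outside $Z$ has weight $\leq0$ if it is constant, and weight $\leq n$ if
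\begin{equation}\label{rec2}
\dd h=\sum_{P\in\sP}h_P\,\dd\log P\qquad\text{with all $h_P$ of weight $\leq n-1$}.
\end{equation}
Let $\sI_\sP^\CC$ be the space of germs of finite weight, and let $\sI_\sP$ be its span over $\sO_\sP=\CC[z,y,(P^{-1})_{P\in\sP}]$. Both are algebras, by the Leibniz rule.
If the line $z=z_1$ is not contained in $Z$, we put
$$
S(z_1)=\{y\in\CC:(z_1,y)\in Z\}.
$$
This set is finite, and it lies in $\FF$ if $z_1\in\FF$.

\begin{lem}\label{contlem}
A germ $h=\sum_j\phi_jh_j$ with $\phi_j\in\sO_\sP$ and $h_j\in\sI_\sP^\CC$ continues along every path in $\CC^2\setminus Z$.
Every continuation of $h$ to a point outside $Z$, even along a path which meets $Z$, has the form $\sum_j\phi_j\tilde h_j$ with $\tilde h_j\in\sI_\sP^\CC$.
\end{lem}
\begin{proof}
For paths outside $Z$ we use induction on the weight. The right hand side of (\ref{rec2}) continues and stays closed, so its primitive continues and (\ref{rec2}) persists.
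A continuation along any other path is given by a finite chain of balls. A complex curve does not disconnect a ball, so we can reroute the path inside the chain to avoid $Z$, without changing the result.
\end{proof}

We say that a holomorphic germ at a point of $Z$ lies in $\sI_\sP^\bullet$ if the neighboring germs outside $Z$ do. With this convention, \emph{every analytic continuation preserves $\sI_\sP^\bullet$}.

\begin{lem}\label{linelem}
Assume that the line $z=z_1$ is not contained in $Z$. Let $h\in\sI_\sP^\bullet$ be a germ at a point $(z',y')$ with $y'\notin S(z_1)$.
\begin{enumerate}
\item If $z'=z_1$, then $h(z_1,y)\in\HL^\bullet_{S(z_1)}$.
\item If $\partial_zh=0$, then $h\in\HL^\bullet_{S(z_1)}$.
\end{enumerate}
The same holds with $z$ and $y$ exchanged.
\end{lem}
\begin{proof}
On the line $z=z_1$, the form $\dd\log P$ is zero or $\dd y/(y-b)$ with $b\in S(z_1)$. So (\ref{rec2}) restricts to (\ref{rec1}), while $\sO_\sP$ restricts into $\sO_{S(z_1)}$. This gives (1).

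The line $y=y'$ meets $Z$ in a finite set, because $(z_1,y')\notin Z$. We can therefore continue $h$ inside this line from $z'$ to $z_1$.
If $\partial_zh=0$, this does not change $h$ as a function of $y$, and (2) follows from (1).
\end{proof}

\begin{prop}\label{Iprop}\mbox{}
\begin{enumerate}
\item $\GH_\Sigma^\bullet\subseteq\sI_\sP^\bullet$, where $\sP$ consists of the numerators of the reduced fractions $z-\beta(y)$, $\beta\in\Sigma$, and of finitely many polynomials $y-b$, $b\in\FF$.
\item $\sI_\sP^\bullet\subseteq\GH_\FF^\bullet$ for every $\sP$, at any generic point and for any paths of integration.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We use the formula for the total differential of a hyperlogarithm (\cite{Gon}, \cite[Lemma 3.3.30]{Panzer}). With $\beta_0=0$, $\beta_{n+1}=z$, and $\dd\log0=0$ it reads
\begin{equation}\label{total}
\dd L_{\beta_1\ldots\beta_n}(z)=\sum_{k=1}^nL_{\beta_1\ldots\beta_{k-1}\beta_{k+1}\ldots\beta_n}(z)\,\big[\dd\log(\beta_{k+1}-\beta_k)-\dd\log(\beta_k-\beta_{k-1})\big].
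\end{equation}
For completeness we recall why it holds. The case $n=1$ is explicit, and the $\dd z$-components agree by (\ref{Ldef}). For $n\geq2$ both $\dd y$-components have regularized value zero at $z=0$.
By the formula for $n-1$, their $z$-derivatives differ by
$$
L_{\beta_1\ldots\beta_{n-2}}(z)\,\frac{\delta\,\partial_y\log\delta-\partial_y\delta}{(z-\beta_{n-1})(z-\beta_n)}=0,\qquad\text{where }\delta=\beta_n-\beta_{n-1}.
$$

By (\ref{factor}), the brackets in (\ref{total}) are integer combinations of forms $\dd\log P$ with $P$ as in the statement. Hence $L_w(z)\in\sI_\sP^\CC$ by induction on $|w|$.
If $\sP$ contains $y-\bb$ for all $b\in\Sigma\cap\FF$, we also have $L_x(y)\in\sI_\sP^\CC$ and $\sO_\Sigma(z,y)\subseteq\sO_\sP$.

(2) Let $h$ be as in (\ref{rec2}). By induction, each $h_P$ is a $\CC$-linear combination of products (\ref{products}).
Each $\partial_z\log P$ is zero or of the form $1/(z-\beta(y))$. Appending the letter $\beta$ according to (\ref{Ldef}), we obtain $H\in\GH_\FF^\CC$ with $\partial_zH=\partial_zh$.
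By (1), we can enlarge $\sP$ so that $h-H\in\sI_\sP^\CC$. Lemma \ref{linelem}~(2), with $z_1\in\FF$ close to the given point, shows that $h-H$ is a combination of functions $L_x(y)$ with letters in $\FF$.
Hence $h\in\GH_\FF^\CC$. Finally, $1/P$ is a constant times a product of factors $1/(z-\beta(y))$ and $1/(y-b)$, which gives the statement for rational coefficients.
\end{proof}

\subsection{Properties of generalized hyperlogarithms}
\begin{cor}\label{GHcor}\mbox{}
\begin{enumerate}
\item $\GH_\FF^\bullet$ is an algebra which is preserved by complex conjugation and by the substitutions $z\mapsto\beta(z)$ with non-constant $\beta\in\FLT_\FF$.
\item The operator $\partial_z$ maps $\GH_\FF^\CC$ onto $\partial_z\GH_\FF^\CC$, and it maps $\GH_\FF$ onto $\GH_\FF$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) By Proposition \ref{Iprop}, $\GH_\FF^\bullet$ is the union of the algebras $\sI_\sP^\bullet$. The two operations send $h(z,y)$ to $\overline{h(\overline y,\zz)}$ and to $h(\beta(z),\overline\beta(y))$,
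where $\overline\beta$ has the conjugate coefficients. Both turn each polynomial $azy+bz+cy+d$ over $\FF$ into a quotient of two such polynomials.
So they preserve (\ref{rec2}) and $\sO_\sP$, up to a change of $\sP$.

(2) The first claim is (\ref{Ldef}). For the second, functions of $y$ act as constants. Partial fraction decomposition in $z$ only divides by differences of letters, which is allowed by (\ref{factor}).
So it suffices to integrate $(z-\beta(y))^mL_w(z)$ for $m\in\ZZ$. For $m=-1$ a primitive is $L_{w\beta}(z)$. For $m\neq-1$ we integrate by parts and use induction on $|w|$.
\end{proof}

\section{Single-valued functions}\label{sectsv}
At $a\in\CC$ we use the coordinates $u=z-a$ and $v=y-\aaa$. At $a=\infty$ we use $u=1/z$ and $v=1/y$.

\begin{defn}\label{svdef}
A function $f$ has a \emph{single-valued expansion} at $a\in\PP^1$ if, on a punctured disc around $a$ in the diagonal, it is given by an absolutely convergent series
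\begin{equation}\label{svexp}
f=\sum_{\ell=0}^Nf_\ell(u,v)\log^\ell(uv),\qquad f_\ell(u,v)=\sum_{m,\mm\geq M}c^a_{\ell,m,\mm}u^mv^\mm,\qquad M\in\ZZ.
\end{equation}
The expansion is \emph{pole-free} if one can take $M=0$. For finite $\Sigma_0\subset\CC$, let $\SV_{\Sigma_0}$ be the space of real-analytic functions $\CC\setminus\Sigma_0\to\CC$
with single-valued expansions at all points of $\Sigma_0\cup\{\infty\}$. The union of these spaces is $\SV_\CC$.
\end{defn}

The series (\ref{svexp}) converges on a domain $0<|u|,|v|<r$ in $\CC^2$, where it provides a multivalued continuation of $f$.

\begin{lem}\label{svlem}\mbox{}
\begin{enumerate}
\item $\SV_{\Sigma_0}$ is an algebra which is preserved by $\partial_z$, $\partial_\zz$, and complex conjugation. M\"obius transformations preserve $\SV_\CC$.
\item The kernel of $\partial_z$ on $\SV_{\Sigma_0}$ is $\CC[\zz,((\zz-\aaa)^{-1})_{a\in\Sigma_0}]$.
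\item Near each $a\in\PP^1$, a function $f\in\SV_{\Sigma_0}$ can be written as $\partial_zF_a$ with $F_a$ of the form (\ref{svexp}).
For $a\in\CC\setminus\Sigma_0$ one can choose $F_a$ holomorphic on a bidisc $|u|,|v|<r$.
\end{enumerate}
\end{lem}
\begin{proof}
The operations in (1) preserve the shape of (\ref{svexp}). For a M\"obius transformation, note that it multiplies the local coordinates by analytic units, which adds an analytic function to $\log(uv)$.

A function in the kernel of $\partial_z$ is anti-holomorphic and grows at most like a power at the punctures. So it is rational in $\zz$, which gives (2).

For (3), write $\dd z=\dd u$ or $\dd z=-\dd u/u^2$ and integrate term by term, using (\ref{termwise}) in the variable $u$ with $c=\log v$.
\end{proof}

\section{Generalized single-valued hyperlogarithms}\label{sectgsvh}
\subsection{Definitions and first results}
\begin{defn}\label{Gdef}
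We put $\sG_\Sigma^\bullet=\GH_\Sigma^\bullet\cap\SV_\CC$, $\sG_\FF^\bullet=\GH_\FF^\bullet\cap\SV_\CC$, and
$$
\partial_z\sG_\FF^\CC=\partial_z\GH_\FF^\CC\cap\SV_\CC,\qquad\partial_\zz\sG_\FF^\CC=\overline{\partial_z\sG_\FF^\CC},\qquad
\partial_\zz\partial_z\sG_\FF^\CC=\partial_\zz(\partial_z\sG_\FF^\CC).
$$
\end{defn}

The singularities of a GSVH can be read off from its restrictions to generic lines.

\begin{prop}\label{singprop}
Every $f\in\sG_\Sigma$ lies in $\SV_{\Sigma\cap\FF}$. If $f\in\sG_\Sigma^\CC$, then its expansions at all points of $\PP^1$ are pole-free.
\end{prop}
\begin{proof}
Take $\sP$ from Proposition \ref{Iprop}~(1) and fix $a\in\PP^1$. By Lemma \ref{contlem}, each branch of the expansion (\ref{svexp}) has the form $\sum_j\phi_jh_j$
with $h_j\in\sI_\sP^\CC$ and $\phi_j\in\sO_\Sigma(z,y)$. If $f\in\sG_\Sigma^\CC$, the $\phi_j$ are constant.

Suppose that no $\phi_j$ has a pole along the line $v=0$, and fix a generic small $u$. By Lemmas \ref{linelem}~(1) and \ref{explem}~(2), $f$ is then a pole-free log-Laurent series in $v$.
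By Lemma \ref{explem}~(1), no $f_\ell$ contains a negative power of $v$. If the $\phi_j$ are constant, this applies at every $a$, and also with $u$ and $v$ exchanged. This proves the second claim.

Now let $a\in\CC\setminus\Sigma$. No element of $\sO_\Sigma(z,y)$ has a pole along $y=\aaa$, so there are again no negative powers of $v$.
The line $z=a$ is not contained in $Z$. Hence, for generic fixed $v$, every branch of $f$ is holomorphic at $u=0$.
By Lemma \ref{explem}~(1), we get $f_\ell=0$ for $\ell\geq1$, and $f_0$ contains no negative power of $u$. So $f$ is real-analytic at $a$.
\end{proof}

\subsection{Single-valued integration}
\begin{thm}\label{intthm}
Let $\Sigma_0\subset\FF$ be finite and let $f\in\SV_{\Sigma_0}$. If some germ of $f$ has a primitive in $\GH_\FF^\bullet$, then $f=\partial_zF$ with $F\in\sG_\FF^\bullet\cap\SV_{\Sigma_0}$.
\end{thm}
\begin{proof}
By Proposition \ref{Iprop}, the given primitive lies in some $\sI_\sP^\bullet$. We may assume that $y-\aaa\in\sP$ for all $a\in\Sigma_0$.
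Choose $z_0\in\FF$ such that the line $z=z_0$ is not contained in $Z$, and put $S=S(z_0)\subset\FF$. Add the polynomials $y-b$, $b\in S$, to $\sP$. This does not change $S(z_0)$.
Now a line $y=b$ is contained in $Z$ if and only if $b\in S$. Let
$$
X=\{z\in\CC:\zz\notin S\}\subseteq\CC\setminus\Sigma_0.
$$
For germs at points of $X$, Lemma \ref{linelem}~(2) gives
\begin{equation}\label{kernel}
\{h\in\sI_\sP^\bullet:\partial_zh=0\}=\HL_S^\bullet.
\end{equation}
Call a germ $H$ at a point of $X$ \emph{admissible} if $H\in\sI_\sP^\bullet$ and $\partial_zH=f$. Admissible germs exist by assumption, and their continuations within $X$ are admissible.

\smallskip
\emph{Step 1: A local formula.}
Let $a\in\PP^1$, and let $F_a$ be the local primitive of Lemma \ref{svlem}~(3), defined for $0<|u|,|v|<r$.
Choose a point $z_1$ in the punctured disc $0<|u|<r$ such that the line $z=z_1$ is not contained in $Z$.
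If $a\in X$, we also require $(z_1,\aaa)\notin Z$, which excludes only finitely many $z_1$.
Let $U$ be a disc $|u|<\rho$, where $\rho\leq r$ is so small that $\zz\notin S(z_1)$ for all $z\in U\setminus\{a\}$. Since $S\subseteq S(z_1)$, we have $U\setminus\{a\}\subseteq X$.

Let $H$ be an admissible germ at a point $z'\in U\cap X$. The difference $H-F_a$ does not depend on $z$. Because $(z_1,\overline{z'})\notin Z$, the line $y=\overline{z'}$ meets $Z$ in a finite set.
So we can continue both $H$ and $F_a$ inside this line from $z'$ to $z_1$, along a path which, after its starting point, stays in $0<|u|<r$ and avoids $Z$.
The difference is unchanged. By Lemma \ref{linelem}~(1), the continuation of $H$ restricts to a hyperlogarithm $h$ on the line $z=z_1$. Thus, with a suitable branch of $F_a(z_1,y)$,
\begin{equation}\label{local}
H(z,y)=F_a(z,y)-F_a(z_1,y)+h(y),\qquad h\in\HL^\bullet_{S(z_1)}.
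\end{equation}

\smallskip
\emph{Step 2: Cancelling the monodromy.}
Let $a\in X$. Then $F_a$ is holomorphic on a bidisc, and the disc $|v|<\rho$ contains no point of $S(z_1)$. So the right hand side of (\ref{local}) is holomorphic for $|u|,|v|<\rho$.
In other words, every admissible germ at any point of $U$ extends to all of $U$. These discs cover $X$, so admissible germs continue along all paths in $X$.

Fix an admissible germ $H$. Let $\sM_b$ be the continuation along the loop in $X$ on which $y=\zz$ traverses $\gamma_b$.
Since $f$ is single-valued, $\sM_bH-H$ is annihilated by $\partial_z$. By (\ref{kernel}) it lies in $\HL_S^\bullet$. Lemma \ref{monolem} provides $g\in\HL_S^\bullet$ with
$$
\sM_bg-g=\sM_bH-H\qquad\text{for all }b\in S.
$$
The germ $F=H-g$ is admissible and invariant under a set of generators of $\pi_1(X)$. It therefore extends to a single-valued real-analytic function on $X$.
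We have $\partial_zF=f$, and $F\in\GH_\FF^\bullet$ by Proposition \ref{Iprop}~(2).

\smallskip
\emph{Step 3: The punctures.}
Let $a\in\PP^1\setminus X$ and apply (\ref{local}) to $F$. By Lemma \ref{explem}~(2), the difference
$$
F-F_a=h(y)-F_a(z_1,y)
$$
is a log-Laurent series in $v$. The left hand side is single-valued on $U\setminus\{a\}$. By Lemma \ref{explem}~(1), the difference is a meromorphic function $k_a(v)$.
Hence $F=F_a+k_a$ has a single-valued expansion at $a$.

It remains to consider the finitely many punctures $a\notin\Sigma_0\cup\{\infty\}$. There $F_a$ is holomorphic, so the only possible singularity of $F$ is the principal part of $k_a$.
In the case of constant coefficients $h$ is pole-free, and the principal part is zero. In the case of rational coefficients we subtract it from $F$.
It is a polynomial in $1/(\zz-\aaa)$ with $a\in\FF$, so the subtraction keeps $F$ in $\sG_\FF$, leaves $\partial_zF$ unchanged, and creates no singularity elsewhere.
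\end{proof}

\begin{ex}
For $f=1/(z-a)$ we can start with $H=\log(z-a)$, which changes by $-2\pi\ii$ when $y$ runs once around $\aaa$. We get $g=-\log(y-\aaa)$ and $F=\log|z-a|^2$.

For $f=\log(z\zz)/(z-1/\zz)$ we can start, for $0<|z|<1$, with
$$
H=\log(zy)\log(1-zy)+\Li_2(zy).
$$
Both terms are singular on the unit circle, but by (\ref{local}) their sum continues across it. Indeed, $H=\pi^2/6-\Li_2(1-zy)$ by Euler's reflection formula. Here there is no monodromy to cancel.
\end{ex}

\begin{cor}\label{seqcor}
The sequences (\ref{seq1}) and (\ref{seq2}) and their complex conjugates are exact. Moreover, $\partial_z(\sG_\FF)=\partial_\zz(\sG_\FF)=\sG_\FF$ and
\begin{equation}\label{images}
\partial_z(\sG_\FF^\CC)=\partial_z\sG_\FF^\CC,\qquad\partial_\zz(\sG_\FF^\CC)=\partial_\zz\sG_\FF^\CC.
\end{equation}
\end{cor}
\begin{proof}
By Corollary \ref{GHcor}~(2) and Lemma \ref{svlem}~(1), the operator $\partial_z$ maps into the indicated spaces. It is onto by Corollary \ref{GHcor}~(2) and Theorem \ref{intthm}.
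The kernel in (\ref{seq2}) is given by Lemma \ref{svlem}~(2). An element of the kernel in (\ref{seq1}) is a rational function of $\zz$ which, by Proposition \ref{singprop}, has no pole on $\PP^1$. So it is constant.

By Proposition \ref{singprop}, every function in $\sG_\FF\supseteq\partial_z\sG_\FF^\CC$ lies in $\SV_{\Sigma_0}$ for some $\Sigma_0\subset\FF$. This gives the images of $\partial_z$.
The statements on $\partial_\zz$ follow by complex conjugation, which preserves $\GH_\FF^\bullet$ and $\SV_{\Sigma_0}$.
\end{proof}

\subsection{The commutative hexagon}
For $f\in\SV_\CC$ and $a\in\CC$ we define, in terms of (\ref{svexp}), the residue $\res_af=c^a_{0,-1,0}$, the anti-residue $\overline{\res}_af=c^a_{0,0,-1}$, and the regularized value $f(a)=c^a_{0,0,0}$.
The projections in Figure \ref{fig} are
$$
\pi_{\partial_z}f=f-\sum_{a\in\CC}\frac{\res_af}{z-a},\qquad\pi_{\partial_\zz}f=f-\sum_{a\in\CC}\frac{\overline{\res}_af}{\zz-\aaa}.
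$$
The two upper arrows select the primitive in $\sG_\FF^\CC$, with respect to $z$ or $\zz$, whose regularized value at $0$ is zero. It exists and is unique by Corollary \ref{seqcor}.
The lower arrow $\intsv\dd z$ stands for any primitive in $\partial_\zz\sG_\FF^\CC$.

\begin{cor}\label{hexcor}
Let $f\in\partial_z\sG_\FF^\CC$. Then $\partial_\zz f=\partial_zG$ for some $G\in\partial_\zz\sG_\FF^\CC$, and every such $G$ satisfies
\begin{equation}\label{hexeq}
\intsv\pi_{\partial_z}f\,\dd z=\intsv\pi_{\partial_\zz}G\,\dd\zz.
\end{equation}
\end{cor}
\begin{proof}
By (\ref{images}) we have $f=\partial_zF$ with $F\in\sG_\FF^\CC$, and $G_0=\partial_\zz F$ is a possible choice of $G$.
Let $c_a$ be the coefficient $c^a_{1,0,0}$ of $F$ at $a\in\CC$. By Proposition \ref{singprop} it vanishes outside a finite subset of $\FF$. Differentiating (\ref{svexp}) gives
\begin{equation}\label{resid}
\res_a\partial_zF=c_a=\overline{\res}_a\partial_\zz F.
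\end{equation}
So the function $F_0=F-\sum_ac_a\log|z-a|^2\in\sG_\FF^\CC$ satisfies $\partial_zF_0=\pi_{\partial_z}f$ and $\partial_\zz F_0=\pi_{\partial_\zz}G_0$.
For $G=G_0$, both sides of (\ref{hexeq}) are therefore equal to $F_0-F_0(0)$.

For any other choice, $G-G_0$ is a rational function of $\zz$, by Lemma \ref{svlem}~(2). By (\ref{images}) and Proposition \ref{singprop} it is the $\zz$-derivative of a function with pole-free expansions.
Hence it has at most simple poles and vanishes at infinity. This means that $\pi_{\partial_\zz}(G-G_0)=0$.
\end{proof}

\subsection{The structure theorem for GSVHs}
\begin{proof}[Proof of Theorem \ref{mainthm}]
Statement (1) is Corollary \ref{hexcor}. Statement (2) combines Corollary \ref{GHcor}~(1) with Lemma \ref{svlem}~(1); a constant transformation only produces a constant.
Statement (3) is Corollary \ref{seqcor}. Statement (4) is Proposition \ref{singprop}, since $\Sigma\cap\CC=\Sigma\cap\FF$.
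\end{proof}

We finish with the additional algebraic assertions in \cite[Section 6.4]{GSVH}. Let $\sO_\Sigma^\emptyset$ be the subalgebra of $\sO_\Sigma(z,\zz)$ generated by $z$ and $\zz$,
by $(z-b)^{-1}$ and $(\zz-\bb)^{-1}$ for $b\in\Sigma\cap\FF$, and by $(z-\beta(\zz))^{-1}$ for those $\beta(y)=(ay+b)/(cy+d)$ in $\Sigma$ for which $c\neq0$ and $z=\beta(\zz)$ has no solution in $\CC$.

\begin{prop}\label{algprop}\mbox{}
\begin{enumerate}
\item $\sG_\Sigma^\CC$ is a $\CC$-algebra and $\sG_\Sigma$ is an $\sO_\Sigma^\emptyset$-algebra. The ambient space $\GH_\Sigma$ is a free $\sO_\Sigma(z,\zz)$-module.
\item $\sG_\Sigma$ is differentially simple: each non-zero $f\in\sG_\Sigma$ is mapped to $1$ by a differential operator with polynomial coefficients.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The space $\GH_\Sigma^\bullet$ is an algebra by the shuffle product of iterated integrals \cite{Chen}, and $\SV_\CC$ is an algebra as well.
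The generators of $\sO_\Sigma^\emptyset$ lie in $\SV_\CC$. For those of the last kind, this holds because their denominator $P=z(c\zz+d)-(a\zz+b)$ has no zero in $\CC$,
and $P/(z\zz)$ is analytic at infinity with value $c\neq0$.
For the last claim we quote the classical theorem that the $L_w$, for distinct words $w$ in constant letters, are linearly independent over the rational functions \cite[Section 5]{Br3}.
Applied first in $z$ for generic $y$, and then in $y$, it shows that the products (\ref{products}) are a basis.

(2) Take $\sP$ from Proposition \ref{Iprop}~(1). Let $W_n$ be the $\CC(z,y)$-span of the germs of weight $\leq n$, with $W_{-1}=0$. These spaces are closed under differentiation.
We prove the claim for all $f\in W_n\setminus W_{n-1}$ by induction on $n$. After multiplication by a polynomial we have $f\equiv\sum_ip_ih_i$ modulo $W_{n-1}$.
Here the $p_i$ are non-zero polynomials, and the $h_i$ have weight $\leq n$ and are linearly independent modulo $W_{n-1}$.
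Let $z^my^\mm$ have maximal total degree among the monomials of the $p_i$. By (\ref{rec2}), $f_1=\partial_z^m\partial_y^\mm f$ is congruent to $\sum_ic_ih_i$ with constants $c_i$ which are not all zero.
So $f_1\neq0$, and $\partial_zf_1,\partial_yf_1\in W_{n-1}$. Either $f_1$ is a non-zero constant, or the induction hypothesis applies to one of these derivatives.
\end{proof}

It is also stated in \cite[Section 6.4]{GSVH} that $\sG_\Sigma$ is free over $\sO_\Sigma^\emptyset$, as a consequence of the freeness of $\GH_\Sigma$. The following example shows that freeness is not inherited.

\begin{ex}\label{freeex}
Let $\Sigma=\{0,1/y\}$, so that $R=\sO_\Sigma^\emptyset=\CC[z^{\pm1},\zz^{\pm1}]$. Put $t=z\zz$, and let $T_k$ be the Taylor polynomial of $\log t$ at $t=1$ up to order $k-1$. The functions
$$
f_k=\frac{\log t-T_k(t)}{(t-1)^k},\qquad k\geq1,
$$
lie in $\GH_\Sigma$. They are real-analytic on $\CC\setminus\{0\}$ and have single-valued expansions at $0$ and $\infty$. Hence $f_k\in\sG_\Sigma$.

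Suppose that $\sG_\Sigma$ has an $R$-basis. Then $1$ and $\log t$ lie in the span $V$ of finitely many basis elements. Since $(t-1)^kf_k\in V$ and $R$ is a domain, all $f_k$ lie in $V$.
Because $R$ is Noetherian, $f_{k+1}\in Rf_1+\ldots+Rf_k$ for some $k$. Comparing the coefficients of $\log t$ gives $(t-1)^{-1}\in R$, which is false. So $\sG_\Sigma$ is not a free $R$-module.
\end{ex}

\end{document}
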